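# Tight Bounds on the Price of Differential Privacy for Low-Rank Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank-$k$ factorization $B$ of an $m\times n$ matrix $A$ has multiplicative error $\alpha$ and additive error $\gamma$ if
$$\|A-B\|_F\le(1+\alpha)\|A-[A]_k\|_F+\gamma,$$
where $[A]_k$ is a best rank-$k$ approximation of $A$. Upadhyay gave $(\varepsilon,\delta)$-differentially private algorithms that compute such a factorization from a turnstile stream. Their additive error grows polynomially in $1/\alpha$, and they require $\delta>0$. Under the stronger of his two privacy notions, they also use more space than non-private algorithms.

We determine the optimal additive error under both notions up to a constant factor. Let $d=k(m+n)$, $\varepsilon\le1$ and $0\le\delta\le\varepsilon/100$. The optimum is
$$\Theta\Big(\varepsilon^{-1}\sqrt{d\min\{D,\ln(\varepsilon/\delta)\}}\Big),$$
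where $D=m+n$ if neighboring matrices differ by a rank-one matrix of unit norm, and $D=d$ if they differ by any matrix of Frobenius norm at most one. We attain it in one pass and polynomial time with $O(d/\alpha)$ words, which matches the non-private space lower bound. The bounds hide no logarithmic factors and include pure differential privacy. For $\delta>0$ we also give an algorithm with polylogarithmic update time.

**Keywords.** Low-rank approximation, differential privacy, turnstile streams.

## 1 Introduction

Low-rank factorization (LRF) underlies principal component analysis, spectral clustering and recommender systems. The matrices in these applications hold personal data, change over time, and are often too large to store. We study the following problem in the form posed by Upadhyay [Upa16].

**Problem 1.** Given $A\in\mathbb R^{m\times n}$ and $1\le k\le\min\{m,n\}$, output $U\in\mathbb R^{m\times k}$ and $V\in\mathbb R^{n\times k}$ with orthonormal columns, and a nonnegative diagonal $\Sigma$. With probability at least $9/10$, the product $B=U\Sigma V^{\mathsf T}$ must satisfy
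$$\|A-B\|_F\le(1+\alpha)\Delta+\gamma,\qquad\text{where }\Delta:=\|A-[A]_k\|_F .$$

**Definition 1** (see [DMNS06]). An algorithm $\mathfrak M$ is *$(\varepsilon,\delta)$-differentially private* if $\Pr[\mathfrak M(A)\in\mathcal E]\le e^\varepsilon\Pr[\mathfrak M(A')\in\mathcal E]+\delta$ for all neighbors $A,A'$ and all events $\mathcal E$.

We use both neighboring relations of [Upa16]. Under $\mathsf{Priv}_1$, neighbors satisfy $A-A'=uv^{\mathsf T}$ for unit vectors $u,v$. Under the stronger $\mathsf{Priv}_2$, they satisfy $\|A-A'\|_F\le1$. Throughout, $\alpha\in[0,1]$, $\varepsilon\in(0,1]$, $0\le\delta\le\varepsilon/100$, and
$$d=k(m+n),\qquad \ell=\ln(\varepsilon/\delta),\qquad D_1=m+n,\qquad D_2=d,\qquad \gamma_i=\frac{\sqrt{d\min\{D_i,\ell\}}}{\varepsilon}.$$
For $\delta=0$ we read $\ell=\infty$.

**Our Results.** We show that the optimal additive error under $\mathsf{Priv}_i$ is $\Theta(\gamma_i)$, and that attaining it costs no extra space. Table 1 compares our bounds with the earlier ones.

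| Result | Privacy | Additive error | Space in words |
|---|---|---|---|
| [Upa16] | $\mathsf{Priv}_1$, $\delta>0$ | $\widetilde O\big((\sqrt{km/\alpha}+\sqrt{kn})/\varepsilon\big)$ | $\widetilde O(d/\alpha)$ |
| [Upa16] | $\mathsf{Priv}_2$, $\delta>0$ | $\widetilde O\big((\sqrt{km}/\alpha+\sqrt{kn})/\varepsilon\big)$ | $\widetilde O(d/\alpha+km/\alpha^2)$ |
| Theorem 1 | $\mathsf{Priv}_i$, $\delta\ge0$ | $O(\gamma_i)$ | $O(d/\alpha)$ |
| Theorem 2 (fast updates) | $\mathsf{Priv}_2$, $\delta>0$ | $O(\sqrt{d\ell}/\varepsilon)$ | $\widetilde O(d/\alpha+k^2/\alpha^3)$ |
| Theorem 3 (lower bound) | $\mathsf{Priv}_i$, $\delta\ge0$ | $\Omega(\gamma_i)$ | any |

*Table 1. The first two rows assume $m\le n$, $k\ge1/\alpha$ and $\delta=n^{-\Theta(1)}$. The notation $\widetilde O$ hides powers of $\log(mn/(\alpha\delta))$.*

### 1.1 Private Factorization of Streamed Matrices

In the turnstile model, $A$ starts at zero and each update adds a real number to one entry. Two streams are neighbors if their final matrices are. For square matrices, the additive errors of [Upa16] grow like $\alpha^{-1/2}$ and $\alpha^{-1}$, so improving one error term worsens the other.

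> **Question 1.** Can a private streaming algorithm have optimal space and optimal additive error at once, for every $\alpha$ and $\delta$?

Our main theorem says that it can.

**Theorem 1.** *For $i\in\{1,2\}$ there is a one-pass turnstile algorithm with the following properties.*

1. *It is $(\varepsilon,\delta)$-differentially private under $\mathsf{Priv}_i$.*
2. *It solves Problem 1 with $\gamma=O(\gamma_i)$.*
3. *It uses $O(\min\{d/\alpha,\,mn\})$ words, including random seeds and the workspace for post-processing.*
4. *Each update, and the post-processing, takes expected time polynomial in $m$, $n$, $\log(1/\varepsilon)$ and $\log(2+\|A\|_F)$.*

These algorithms use dense sketches. Sparse sketches give much faster updates.

**Theorem 2.** *For $\alpha,\delta>0$ there is a one-pass turnstile algorithm that is $(\varepsilon,\delta)$-differentially private under $\mathsf{Priv}_2$ and solves Problem 1 with $\gamma=O(\sqrt{d\ell}/\varepsilon)$. It uses $\widetilde O(d/\alpha+k^2/\alpha^3)$ words, $\widetilde O(1)$ time per update, and $\widetilde O((m+n)k^2/\alpha^2+k^3/\alpha^5)$ time for post-processing.*

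#### 1.1.1 Comparison With Previous Works

We know of no earlier improvement on the bounds of [Upa16] for this problem. For $m=n$, Theorem 1 reduces the error under $\mathsf{Priv}_1$ by a factor $\alpha^{-1/2}$. Under $\mathsf{Priv}_2$, it reduces both error and space by a factor $\alpha^{-1}$. It also removes the extra logarithms and the conditions $k\ge1/\alpha$ and $\delta>0$. Even without privacy, the turnstile bound of Boutsidis, Woodruff and Zhong [BWZ16] has an additional $\mathrm{poly}(k/\alpha)$ term in its space.

Theorem 2 removes $\alpha$ from the additive error at no cost in speed. For $k/\alpha\le m\le n$, its time and space are, up to logarithms, at most those of the $\mathsf{Priv}_2$ algorithm of [Upa16]. Its space is $\widetilde O(d/\alpha)$ once $n\ge k/\alpha^2$.

#### 1.1.2 Optimality of Our Results

**Tightness of the additive error.** Hardt and Roth [HR12] obtained a lower bound of $\Omega(\sqrt d)$ from a reconstruction attack. It does not capture the privacy parameters.

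> **Question 2.** How must the additive error depend on $\varepsilon$ and $\delta$?

**Theorem 3.** *Let $\max\{m,n\}\ge2$. Every algorithm for Problem 1 that is $(\varepsilon,\delta)$-differentially private under $\mathsf{Priv}_i$ has $\gamma=\Omega(\gamma_i)$. This holds for every $\alpha$, with no restriction on time or space.*

Thus the two privacy notions have the same price when $\ell\le m+n$. At $\delta=0$, their prices differ by a factor $\sqrt k$.

**Tightness of the space.** Clarkson and Woodruff [CW09] showed that non-private algorithms need $\Omega(d/\alpha)$ bits when $\min\{m,n\}$ exceeds a constant multiple of $k/\alpha$. Upadhyay [Upa16] extended this bound to nonzero additive error. Theorem 1 matches it up to the word size.

#### 1.1.3 Discussion of the Model and Its Limits

As in [Upa16], we assume exact real arithmetic, exact sampling from standard distributions, and singular value decompositions (SVDs) of matrices that fit in memory. A word holds a real number or $O(\log(m+n))$ bits. All noise is drawn after the stream ends. Hence, for integer updates of polynomial total magnitude, the state that Theorem 1 keeps during the stream needs only $O(\log(m+n))$ bits per word.

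Privacy concerns the output only, and the stream does not depend on the algorithm's coins. We do not treat $\varepsilon>1$, continual release or local privacy. We also do not obtain the update time of Theorem 2 and the exact space of Theorem 1 in one algorithm.

## 2 A Meta Low Space Differentially Private Algorithm

The algorithms of [CW09, BWZ16, Upa16] multiply $A$ by random matrices on the left and right. We instead view $A$ as a vector in $\mathbb R^{mn}$. A *dense sketch* with $M$ rows is a random map $G:\mathbb R^{mn}\to\mathbb R^M$ with uniform entries $\pm M^{-1/2}$ that are $O(M)$-wise independent. Its seed takes $O(M)$ words. Given $y\approx GA$ and an estimate $B$, define
$$\mathsf{Step}(G,y,B)=\text{a rank-}k\text{ truncation of }B+G^{\mathsf T}(y-GB).$$
Fact (F3) in Appendix B specifies the truncation and computes it in $O(d)$ words.

> **Initialization.** Set $p=2\lceil\ell\rceil$ and $\sigma=\Theta(\sqrt p/\varepsilon)$. Draw independent dense sketches $G_1$ with $\Theta(d)$ rows and $G_2$ with $\lceil 2d/\alpha\rceil$ rows. If $\alpha<k/(m+n)$, take $G_2$ to be the identity instead.
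>
> **Update rule.** Maintain $G_1A$ and $G_2A$.
>
> **Computing the factorization.**
> 1. Set $y_1=G_1A+\sigma g_1$ and $y_2=G_2A+\sigma g_2$, where $g_1,g_2$ are standard Gaussian.
> 2. Starting from $B=0$, repeat $B\leftarrow\mathsf{Step}(G_1,y_1,B)$ for $\lceil\log_2(2+\|y_1\|)\rceil$ iterations. Call the result $B_0=\mathsf{Coarse}(G_1,y_1)$.
> 3. Output the SVD of $\mathsf{Step}(G_2,y_2,B_0)$.

*Figure 1. The algorithm Two-Sketch-LRF.*

**Theorem 4.** *If $\ell\le d$, then Two-Sketch-LRF is $(\varepsilon,\delta)$-differentially private under $\mathsf{Priv}_2$ and uses $O(d/\alpha)$ words. With probability $9/10$, its output satisfies*
$$\|A-B\|_F^2\le(1+O(\alpha))\Delta^2+O(\sigma^2d+\sigma k\Delta).$$

*Proof sketch.* Step 2 gives a constant-factor approximation. Step 3 therefore truncates $A$ plus a noise matrix whose entries have size $\tau\approx\Delta\sqrt{\alpha/d}+\sigma$.

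The usual analysis of truncation bounds the excess squared error by $O(\tau^2d+\tau\sqrt d\,\Delta)$, which would force $d/\alpha^2$ rows. Lemma 8 improves the second term to $\tau k\Delta$, with no spectral gap assumption. The reason is that only singular values comparable to the $(k+1)$-st can displace the top $k$, and if there are many of them, each is small. The full proof is in Appendix D. ∎

## 3 Pure Differentially Private Algorithm

A random sketch stretches the difference of two neighbors with small positive probability, and pure privacy must account for this event. Adding noise to the output can hide it, as in [LWMW25]. That method needs a bounded range and loses logarithmic factors.

**Theorem 5.** *For $i\in\{1,2\}$ there is a one-pass turnstile algorithm that is $(5\varepsilon,0)$-differentially private under $\mathsf{Priv}_i$ and uses $O(d/\alpha)$ words. With probability $9/10$, its output satisfies*
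$$\|A-B\|_F\le(1+O(\alpha))\Delta+O\big(\sqrt{dD_i}/\varepsilon\big).$$

*Proof sketch.* We add heavy-tailed noise to a randomly rotated factor of the estimate. This factor has $O(d)$ coordinates. If the noise scale is comparable to the estimation error, the density of any output varies by only $e^{O(d)}$ across typical sketches. Events of probability $e^{-Cd}$ then become harmless.

The right scale is unknown. We estimate it with a sketch that underestimates norms by a factor $t$ with probability $e^{O(d)}t^{-\Omega(d)}$. Three rounds reach polynomial, constant and $1+\alpha$ accuracy in turn. The full proof is in Appendix E. ∎

*Proof of Theorem 1.* If $\ell\le D_i$, apply Theorem 4. Since $k\le\sqrt d$, its bound is at most $\big((1+O(\alpha))\Delta+O(\sigma\sqrt d)\big)^2$. Otherwise apply Theorem 5. In both cases, rescale $\alpha$ and $\varepsilon$ by constants as needed. If $d/\alpha>mn$, run with $\alpha=0$, which stores $A$ and uses $O(mn)$ words. The time bound follows from (F3) and the iteration count in Figure 1. ∎

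**Roadmap to Appendices.** Appendix A discusses related work. Appendices B and C collect known facts and basic lemmas. Appendices D, E, F and G prove Theorems 4, 5, 2 and 3, respectively.

## Appendix A. Related Work

Private low-rank approximation with access to the whole matrix is studied in [HR12, KT13, DTTZ14, MV25]. Other streaming work treats entrywise $\ell_p$ error [ABU18] or continual release of the value of the optimal loss [GTZ26].

Our algorithms use several known ideas. Adding Gaussian noise to a random projection appears in [KKMM13] and [Upa16]. The routine $\mathsf{Coarse}$ is singular value projection [JMD10], analyzed through the restricted isometry argument of [CP11]. Lemma 8 is close in spirit to the excess risk bounds for PCA of Reiß and Wahl [RW20]. The row and column sketches in Appendix F follow [CW09, BWZ16, Upa16].

Lin, Wang, Ma and Wang [LWMW25] convert approximate privacy to pure privacy by post-processing. Heavy-tailed noise at a data-dependent scale comes from [NRS07]. General methods for making randomized approximations private appear in [BGMZ22, Tet22].

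Our lower bound is related to the pure-privacy bounds of Hardt and Talwar [HT10] and the bounds for marginals of Steinke and Ullman [SU16]. Wei, Bienstock and Polychroniadou [WBP26] show that Gaussian noise is asymptotically optimal among additive mechanisms. Our reduction to additive noise is the classical averaging argument for location problems.

## Appendix B. Notations and Preliminaries

From now on $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ is the spectral norm. For a random variable $Z$, let $\|Z\|_{L_p}=(\mathbb E|Z|^p)^{1/p}$. The letter $g$ denotes an independent standard Gaussian vector or matrix. Define
$$\|E\|_{(k)}=\|[E]_k\|=\max\{\langle E,Y\rangle:\operatorname{rank}Y\le k,\ \|Y\|=1\}.$$
For every $Y$ of rank at most $2k$,
$$\|E\|_{(k)}\le\min\{\|E\|,\sqrt k\|E\|_{\rm op}\},\qquad \langle E,Y\rangle\le\sqrt2\,\|E\|_{(k)}\|Y\|.\tag{1}$$

An event is *likely* if its probability can be made to exceed any prescribed constant below one by enlarging the constants involved. Each proof intersects a bounded number of likely events.

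The entries of a dense sketch with $M$ rows are $C_0M$-wise independent, and are generated by a random polynomial over a binary field. The constant $C_0$ affects only space and time. We choose it last, so that Lemma 6 applies to every moment of order $O(M)$ that we use.

For $K\ge1$, a random linear map $S$ is *$(p,K)$-bounded* if $\big\|\|Sx\|^2\big\|_{L_p}\le K^2\|x\|^2$ for all $x$.

We use the following known results.

**(F1) Hanson–Wright inequality** [RV13]. For a vector $\chi$ of independent uniform signs and $p\ge2$,
$$\|\chi^{\mathsf T}Q\chi-\operatorname{tr}Q\|_{L_p}=O(\sqrt p\|Q\|+p\|Q\|_{\rm op}).$$

**(F2) Nets.** The unit sphere of $\mathbb R^a$ has a $1/4$-net of size at most $9^a$. The norm of a bilinear map on $\mathbb R^a\times\mathbb R^b$ is at most twice its maximum on two such nets. So if $p\ge a+b$ and its value at each pair of unit vectors has $L_p$ norm at most $t$, then its norm has $L_p$ norm at most $18t$.

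The unit-norm $m\times n$ matrices of rank at most $r$ have an $\eta$-net of size at most $(9/\eta)^{(m+n+1)r}$ [CP11].

**(F3) Truncation in small space.** Call $B$ a *$\xi$-truncation* of $W$ if $\operatorname{rank}B\le k$ and $\|W-B\|^2\le(1+\xi)\|W-[W]_k\|^2$. Randomized subspace iteration with $O(\xi^{-1}\log(m+n))$ steps finds $Z\in\mathbb R^{m\times k}$ with orthonormal columns such that $ZZ^{\mathsf T}W$ is a $\xi$-truncation with probability $0.99$ [MM15]. Repeating and keeping the largest $\|Z^{\mathsf T}W\|$ decreases the failure probability exponentially.

When entries of $W$ can be computed on demand, this takes $O(d)$ words. $\mathsf{Step}$ uses it with $\xi=1/(m+n)$, repeated so that all calls likely succeed. When $G$ is the identity, $\mathsf{Step}$ uses an exact SVD, so $\xi=0$.

**(F4) Araki–Yamagami inequality** [AY81]. With $|F|=(FF^{\mathsf T})^{1/2}$, we have $\big\||F|-|F'|\big\|\le\sqrt2\|F-F'\|$.

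**(F5) Expander walks** [Gil98]. There are explicit constant-degree graphs on $4^b$ vertices, for every $b$, with the following property. A stationary walk of length $h$ visits any given set of density at least $1/8$ at least $h/16$ times, except with probability $2e^{-\Omega(h)}$.

**(F6) Sparse sketches** [KN14, NN13]. A *sparse sketch* $S$ has $r$ rows divided into $s$ blocks. Each column has one entry $\pm s^{-1/2}$ at a random position in each block. Let $W$ have $a$ orthonormal columns, and put $\Lambda=\log(a/\eta)$. If $s=\Theta(\Lambda^3)$, $r=\Omega(a\Lambda^8)$, and the signs and positions are $\Omega(\Lambda)$-wise independent, then with probability $1-\eta$ all singular values of $SW$ lie in $[1/2,2]$. We then say that $S$ *embeds* $W$.

A second-moment computation gives $\mathbb E\|SX\|^2=\|X\|^2$ and
$$\mathbb E\|X^{\mathsf T}(S^{\mathsf T}S-I)Y\|^2\le\tfrac2r\|X\|^2\|Y\|^2.\tag{2}$$

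## Appendix C. Basic Results Used in This Paper

### C.1 Random Sketches and Privacy

**Lemma 6.** *Let $p$ be even and $S_{ij}=w_{ij}\chi_{ij}$, where the $w_{ij}$ are fixed and the $\chi_{ij}$ are $2p$-wise independent uniform signs.*

*(a) If $\sum_iw_{ij}^2\le1$ for all $j$ and every $w_{ij}^2\le1/b$, then $S$ is $(p,K)$-bounded with $K^2=O(1+p/b)$.*

*(b) If $S$ has $M\ge p$ rows and every $w_{ij}=M^{-1/2}$, then $\|\langle Sx,Sy\rangle-\langle x,y\rangle\|_{L_p}=O(\sqrt{p/M})$ for unit vectors $x,y$.*

*Proof.* These moments are expectations of polynomials of degree $2p$, so we may assume full independence. For unit $x$, write $\|Sx\|^2=\chi^{\mathsf T}Q\chi$. The matrix $Q$ is block diagonal, with rank-one blocks whose eigenvalues are $v_i=\sum_jw_{ij}^2x_j^2$.

In (a), $\sum_i v_i\le1$ and $v_i\le1/b$, so $\|Q\|\le b^{-1/2}$ and (F1) gives the claim. In (b), $v_i=1/M$. Then (F1) gives the case $x=y$, and polarization gives the rest. ∎

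Write $\omega_A=(S,\,SA+\sigma g)$. We regard any further independent coins of the algorithm as part of $\omega_A$.

**Lemma 7.** *Let $S$ be $(p,K)$-bounded with $p\ge2$, and let $\sigma\ge8K\sqrt p/\varepsilon$. If $\|A-A'\|\le1$, then every bounded $f\ge0$ satisfies*
$$\mathbb Ef(\omega_A)\le e^\varepsilon\,\mathbb Ef(\omega_{A'})+\varepsilon e^{-p}\|f(\omega_A)\|_{L_2}.$$
*In particular, releasing $\omega_A$ is $(\varepsilon,\varepsilon e^{-p})$-differentially private under $\mathsf{Priv}_2$.*

*Proof.* Put $u=S(A-A')/\sigma$. The log-likelihood ratio at $\omega_A$ is $L=\|u\|^2/2+\langle u,g\rangle$. It satisfies
$$\|L\|_{L_p}\le K^2/(2\sigma^2)+K\sqrt p/\sigma\le\varepsilon e^{-2}.$$
Since $(L-\varepsilon)_+\le\varepsilon|L/\varepsilon|^{p/2}$, it follows that
$$\|(L-\varepsilon)_+\|_{L_2}\le\varepsilon e^{-p}.\tag{3}$$
Now $\mathbb Ef(\omega_A)-e^\varepsilon\mathbb Ef(\omega_{A'})=\mathbb E[f(\omega_A)(1-e^{\varepsilon-L})]$, and $1-e^{\varepsilon-L}\le(L-\varepsilon)_+$. Apply Cauchy–Schwarz. ∎

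### C.2 Truncation Without a Spectral Gap

**Lemma 8.** *For every $A$ there are an integer $j\ge k$ and orthogonal projections $P,Q$ of rank at most $j$ with the following property. For every $E$, every $0\le\xi\le1/(m+n)$ and every $\xi$-truncation $B$ of $A+E$,*
$$\|A-B\|^2\le(1+4\xi)\Delta^2+68\|E\|_{(k)}^2+45\,\Delta\sqrt{k/j}\;\|PEQ\|_{(k)}.$$
*In particular, if $\|E\|_{\rm op}=O(\tau\sqrt{m+n})$ and $\|PEQ\|_{\rm op}=O(\tau\sqrt j)$, then*
$$\|A-B\|^2\le(1+4\xi)\Delta^2+O(\tau^2d+\tau k\Delta).\tag{4}$$

*Proof.* Let $T=A-[A]_k$ and $s=\|T\|_{\rm op}$. Split the SVD of $T$ as $T_1+T_2$, where $T_1$ contains the singular values larger than $s/2$. Let $j=k+\operatorname{rank}T_1$, and let $P,Q$ project onto the column and row spaces of $[A]_k+T_1$.

Put $\theta=\|T\|_{(k)}\le\min\{\Delta,\sqrt k\,s\}$. Since $(j-k)s^2\le4\Delta^2$,
$$j\theta^2\le k\Delta^2+(j-k)ks^2\le5k\Delta^2.\tag{5}$$

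Let $Y=B-[A]_k$, $Y_1=PYQ$ and $Y_2=Y-Y_1=B-PBQ$. Each has rank at most $2k$. The excess error is
$$x:=\|A-B\|^2-\Delta^2=\|Y\|^2-2\langle Y,T\rangle\ge0.$$
By (1), $\|Y\|^2\le x+3\theta\|Y\|$. Hence $\|Y_1\|\le\|Y\|\le\sqrt x+3\theta$.

The matrix $[A]_k$ is a best rank-$k$ approximation of both $[A]_k+T_1+2T_2$ and $[A]_k+T_1$. Comparing it with $B$ and with $PBQ$, respectively, gives
$$\|Y\|^2\ge2\langle Y,T_1+2T_2\rangle,\qquad\|Y_1\|^2\ge2\langle Y,T_1\rangle.$$
Their sum reads $\|Y\|^2+\|Y_1\|^2\ge4\langle Y,T\rangle=2\|Y\|^2-2x$. Therefore $\|Y_2\|^2=\|Y\|^2-\|Y_1\|^2\le2x$.

Write $a=\|E\|_{(k)}$ and $a_1=\|PEQ\|_{(k)}\le a$. By (1),
$$\langle E,Y\rangle=\langle PEQ,Y_1\rangle+\langle E,Y_2\rangle\le4a\sqrt x+5a_1\theta.$$
The definition of $B$ gives $\|T+E-Y\|^2\le(1+\xi)\|T+E\|^2$. Expanding, and using $\xi\|E\|^2\le a^2$, we get
$$x\le2\langle E,Y\rangle+2\xi\Delta^2+2a^2\le\tfrac x2+34a^2+10a_1\theta+2\xi\Delta^2.$$
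Together with (5), this proves the first claim. Then (4) follows from (1). ∎

## Appendix D. Low Space Differentially Private Factorization

### D.1 Correctness Proof of Two-Sketch-LRF

**Lemma 9.** *Let $G$ be a dense sketch with $C_1d$ rows, for a large constant $C_1$, and let $y=GA+z$. It is likely that $\|A-\mathsf{Coarse}(G,y)\|=O(\Delta+\|z\|+1)$.*

*Proof.* Let $\kappa$ be the supremum of $|\langle GX,GY\rangle-\langle X,Y\rangle|$ over unit-norm $X,Y$ of rank at most $2k$. Let $\kappa'$ be the maximum over a $1/8$-net of this set, which has size $e^{O(d)}$ by (F2).

The difference between a point and its net point is a sum of two orthogonal matrices of rank at most $2k$. So $\kappa\le\kappa'+2(\sqrt2/8)\kappa$, and $\kappa\le2\kappa'$. Lemma 6(b) with $p=2d$ gives $\|\kappa'\|_{L_p}=O(C_1^{-1/2})$. Hence $\kappa\le1/18$ is likely.

Write $y=G[A]_k+w$. Since $\mathbb E\|G(A-[A]_k)\|^2=\Delta^2$, it is likely that $\|w\|=O(\Delta+\|z\|)$. From an iterate $B$, the next iterate $B'$ is a truncation of $[A]_k+E$, where
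$$E=(G^{\mathsf T}G-I)([A]_k-B)+G^{\mathsf T}w,\qquad\|E\|_{(k)}\le\kappa\|[A]_k-B\|+2\|w\|.$$
Lemma 8, applied to the matrix $[A]_k$, gives
$$\|[A]_k-B'\|\le9\|E\|_{(k)}\le\tfrac12\|[A]_k-B\|+18\|w\|.$$
The initial error is $\|[A]_k\|\le2\|y\|+2\|w\|$. After $\lceil\log_2(2+\|y\|)\rceil$ iterations it is $O(1+\|w\|)$. ∎

**Lemma 10.** *Let $G$ be drawn like $G_2$ in Figure 1. Fix $B_0$ and let $R=\|A-B_0\|$. It is likely that $B=\mathsf{Step}(G,GA+\sigma g,B_0)$ satisfies*
$$\|A-B\|^2\le\Delta^2+O(\alpha\Delta^2+\alpha R^2+\sigma^2d+\sigma k\Delta).$$

*Proof.* The matrix being truncated is $A+E$, with $E=(G^{\mathsf T}G-I)(A-B_0)+\sigma G^{\mathsf T}g$.

Suppose that $\alpha\ge k/(m+n)$. Put $M=\lceil2d/\alpha\rceil$ and $\tau=R/\sqrt M+\sigma$. For unit $u,v$ and even $p\le M$, Lemma 6 gives $\|u^{\mathsf T}Ev\|_{L_p}=O(\tau\sqrt p)$. Apply (F2) with $p=2(a+b)$, first on $\mathbb R^m\times\mathbb R^n$ and then on the ranges of $P$ and $Q$, which depend only on $A$. This shows that the hypotheses of (4) are likely to hold. The claim follows because
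$$\xi\le\alpha,\qquad d/M\le\alpha,\qquad k/\sqrt M\le\sqrt{\alpha k/(m+n)}\le\alpha.$$

If $\alpha<k/(m+n)$, then $E=\sigma g$ and $\xi=0$. The same argument applies with $\tau=\sigma$. ∎

In Figure 1, it is likely that $\|\sigma g_1\|=O(\sigma\sqrt d)$. Since $\sigma\ge1$, Lemma 9 gives $\|A-B_0\|=O(\Delta+\sigma\sqrt d)$. The matrix $B_0$ is independent of $G_2$ and $g_2$, so Lemma 10 gives the error bound of Theorem 4.

### D.2 Privacy and Space of Two-Sketch-LRF

Since $p\le2d$, Lemma 6(a) shows that the stacked map $(G_1,G_2)$ is $(p,O(1))$-bounded. Lemma 7 gives privacy, because $\varepsilon e^{-p}\le\delta$.

The sketches and seeds take $O(d/\alpha)$ words. This includes the case where $G_2$ is the identity, since then $mn\le d/\alpha$. All iterates are stored in factored form, so (F3) applies. This proves Theorem 4. ∎

## Appendix E. Factorization Under Pure Differential Privacy

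### E.1 A Criterion for Pure Privacy

Let $C_*$ be a large constant and $b=C_*(m+n)/\varepsilon$. Define the random matrix
$$W=b\sum_{t=1}^Ju_tv_t^{\mathsf T},$$
where the $u_t,v_t$ are independent uniform unit vectors and $J$ is geometric, with $\Pr[J\ge t]=1000^{-t}$. Thus $W=0$ with probability $0.999$. It can be added to a sketch one term at a time.

**Lemma 11.** *Let $S$ be $(p,K)$-bounded with $p\ge m+n$. Suppose that, given $\omega_A$, a mechanism outputs $o$ with density $f_o(\omega_A)$. Suppose also that each $f_o$ is bounded and that*
$$\|f_o(\omega_A)\|_{L_2}\le\tfrac12e^p\,\mathbb Ef_o(\omega_A)\qquad\text{for all }A\text{ and }o.\tag{6}$$

*(a) If $\sigma=8K\sqrt p/\varepsilon$, the mechanism is $(2\varepsilon,0)$-differentially private under $\mathsf{Priv}_2$.*

*(b) If $\sigma=C_*K\sqrt{m+n}/\varepsilon$, running it on $A+W$ is $(2\varepsilon,0)$-differentially private under $\mathsf{Priv}_1$.*

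*Proof.* (a) Lemma 7 and (6) give $(1-\varepsilon/2)\,\mathbb Ef_o(\omega_A)\le e^\varepsilon\,\mathbb Ef_o(\omega_{A'})$. Now use $1-\varepsilon/2\ge e^{-\varepsilon}$.

(b) Fix $S$, and let $\kappa=\max\|S(uv^{\mathsf T})\|$ over unit $u,v$. Let $\varphi$ be the density of $SW+\sigma g$. The function $\ln\varphi(z)+\|z\|^2/(2\sigma^2)$ is the logarithm of a Laplace transform, so it is convex. Therefore
$$\varphi(z+w)\ge\varphi(z)\exp\big(\langle\nabla\ln\varphi(z),w\rangle-\|w\|^2/(2\sigma^2)\big).$$
Since $J$ is geometric and $uv^{\mathsf T}$ is symmetrically distributed, $\varphi(z)\ge10^{-3}\,\mathbb E_{u,v}\,\varphi(z+bS(uv^{\mathsf T}))$. Write $\Gamma=S^{\mathsf T}\nabla\ln\varphi(z)$, viewed as an $m\times n$ matrix. The two inequalities give
$$\mathbb E_{u,v}\,e^{b\,u^{\mathsf T}\Gamma v}\le1000\,e^{b^2\kappa^2/(2\sigma^2)}.$$
With probability at least $9^{-(m+n)}$, the vectors $u,v$ lie within $1/4$ of a top singular pair of $\Gamma$. In that case $u^{\mathsf T}\Gamma v\ge\|\Gamma\|_{\rm op}/2$. So for every $z$,
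$$\|\Gamma\|_{\rm op}\le L:=O((m+n)/b)+b\kappa^2/\sigma^2.$$
Integrating along a segment shows that $L$ bounds the log-likelihood ratio of any two $\mathsf{Priv}_1$ neighbors, given $S$.

By (F2), $\|\kappa^2\|_{L_p}=O(K^2)$. Hence $\|L\|_{L_p}=O(\varepsilon/C_*)\le\varepsilon e^{-2}$, and (3) holds for this $L$. As in Lemma 7,
$$\mathbb Ef_o(\omega_{A+W})-e^\varepsilon\,\mathbb Ef_o(\omega_{A'+W})\le\mathbb E\big[f_o(\omega_{A+W})(L-\varepsilon)_+\big].$$
The variable $L$ depends only on $S$, so it is independent of $W$. Condition on $W$, and apply Cauchy–Schwarz and (6) to the input $A+W$. The right side is then at most $\frac\varepsilon2\mathbb Ef_o(\omega_{A+W})$. Conclude as in (a). ∎

### E.2 Smoothing a Low-Rank Matrix

Let $X$ have rank at most $2k$ and compact SVD $U\Sigma V^{\mathsf T}$. Define
$$F(X)=\tfrac1{\sqrt2}\begin{pmatrix}U\\V\end{pmatrix}\Sigma,$$
padded with zero columns so that it lies in $\mathbb R^{(m+n)\times2k}\cong\mathbb R^{2d}$. For $o$ in this space, let $\mathsf{dec}(o)$ be twice the upper right $m\times n$ block of $|o|=(oo^{\mathsf T})^{1/2}$. It can be computed in factored form in $O(d)$ words.

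For $r>0$, the routine $\mathsf{Smooth}(X,r)$ outputs
$$o=F(X)\Omega+r\zeta.$$
Here $\Omega$ is a uniformly random $2k\times2k$ orthogonal matrix, and $\zeta$ has density proportional to $\max\{1,\|\zeta\|\}^{-2d-1}$. Let $q(o\mid X,r)$ be the density of $o$.

**Lemma 12.** *It is likely that $\|\mathsf{dec}(o)-X\|=O(r)$. Moreover, for all $o,X,X',r,r'$,*
$$q(o\mid X,r)\le\frac r{r'}\Big(1+\frac{r'+\sqrt2\|X-X'\|}r\Big)^{2d+1}q(o\mid X',r').\tag{7}$$

*Proof.* We have
$$|F(X)\Omega|=|F(X)|=\tfrac12\begin{pmatrix}U\\V\end{pmatrix}\Sigma\begin{pmatrix}U\\V\end{pmatrix}^{\mathsf T},$$
so $\mathsf{dec}(F(X)\Omega)=X$. By (F4), $\|\mathsf{dec}(o)-X\|\le2r\|\zeta\|$. Polar coordinates give $\Pr[\|\zeta\|>t]\le1/t$ for $t\ge1$, which proves the first claim.

Write $F=F(X)$ and $F'=F(X')$. The matrix $|F|$ is the projection of $\left(\begin{smallmatrix}0&X\\X^{\mathsf T}&0\end{smallmatrix}\right)$ onto the positive semidefinite cone. Hence $\big\||F|-|F'|\big\|\le\sqrt2\|X-X'\|$.

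By polar decomposition, $F^{\mathsf T}F'$ and $|F||F'|$ have the same nuclear norm $\|\cdot\|_*$, which is at least $\operatorname{tr}(|F||F'|)$. The Procrustes formula then gives
$$\min_\Omega\|F\Omega-F'\|^2=\|F\|^2+\|F'\|^2-2\|F^{\mathsf T}F'\|_*\le\big\||F|-|F'|\big\|^2.$$
We can therefore couple the two random rotations so that the centers $c,c'$ always satisfy $\|c-c'\|\le\sqrt2\|X-X'\|$.

Given its center, the density of $o$ is a fixed constant times $r\max\{r,\|o-c\|\}^{-2d-1}$. Moreover,
$$\max\{r',\|o-c'\|\}\le\Big(1+\frac{r'+\|c-c'\|}r\Big)\max\{r,\|o-c\|\}.$$
Averaging over the coupling proves (7). ∎

### E.3 A Sketch That Rarely Underestimates

A sign sketch with $M$ rows can map a nonzero vector to zero with probability $2^{-M}$. We need a failure probability that keeps falling as the underestimate gets worse.

**Lemma 13.** *There are absolute constants $C\ge1$ and $c>0$ with the following property. For $M=\Theta(d)$ and $1<\lambda\le d^{O(1)}$, there is a random map $H:\mathbb R^{mn}\to\mathbb R^M$, stored in $O(M)$ words, such that:*

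*(a) Its entries have magnitude at most $M^{-1/2}$. For even $p\le C_0M/2$, it is $(p,K)$-bounded with $K^2=O(1+p/M)$.*

*(b) For all $x\ne0$, $z\in\mathbb R^M$ and $\eta\in[1/\lambda,1]$, we have $\Pr[\|Hx+z\|\le\eta\|x\|]\le(C\eta^c)^M$.*

*Proof.* Index a four-wise independent family of sign vectors in $\mathbb R^{mn}$ by the vertices of an expander from (F5). Let $h_0=\lceil\log_{32}\lambda\rceil$. Independently for each row $i$, take a stationary walk $u_{i1},\dots,u_{ih_0}$ and independent uniform signs $s_{i1},\dots,s_{ih_0}$. Put
$$a_i=\sum_{t=1}^{h_0}s_{it}\,32^{-t}u_{it}\in[-1,1]^{mn}.$$
Each $a_i$ is described by $O(1)$ words. Let $H$ be the entrywise product of the matrix with rows $a_i$ and an independent dense sketch. Conditioning on the $a_i$, Lemma 6(a) proves (a).

For (b), assume $\|x\|=1$ and condition on the dense sketch. Then $(Hx)_i=M^{-1/2}\langle a_i,x_i\rangle$ for fixed unit vectors $x_i$, and the rows are independent.

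Call $t$ *good* for row $i$ if $|\langle u_{it},x_i\rangle|\in[1/2,4]$. This inner product has second moment $1$ and fourth moment at most $3$, as in [AMS99]. By the Paley–Zygmund and Chebyshev inequalities, $t$ is good with probability at least $3/16-1/16=1/8$. By (F5), for $h\le h_0$, at least $h/16$ of the indices $t\le h$ are good, except with probability $2e^{-\Omega(h)}$.

Fix the walk and all signs except those at the good indices $t\le h$. Two sign patterns that first differ at $t$ give values of $\langle a_i,x_i\rangle$ at distance at least
$$2\cdot32^{-t}\big(\tfrac12-\tfrac4{31}\big)>\tfrac12\,32^{-h}.$$
So $\langle a_i,x_i\rangle$ lies in a given interval of length $32^{-h}/2$ with probability at most $2^{-h/16}+2e^{-\Omega(h)}$.

Take $h=\lfloor\log_{32}(1/(8\eta))\rfloor$. Every interval of length $4\eta$ then has probability $O(\eta^{\Omega(1)})$, and this bound is trivial if $h\le0$. Finally, if $\|Hx+z\|\le\eta$, at least half of the rows satisfy $|\langle a_i,x_i\rangle+\sqrt Mz_i|\le2\eta$. A union bound over the at most $2^M$ sets of rows proves (b). ∎

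Fix $M=\lceil(8d+4)/c\rceil$ and $\lambda=C_2d^2$, where $C_2\ge1$ is a large constant. For fixed $x$ and $z$, let $Y=\min\{\lambda,\ \|x\|/\|Hx+z\|\}$, with $Y=0$ if $x=0$. Then $\Pr[Y\ge t]\le C^Mt^{-8d-4}$ for $t\ge1$. Integrating this tail gives
$$\mathbb E(1+Y)^{4d+2}=e^{O(d)}.\tag{8}$$

Let $G$ be an independent sketch as in Lemma 9. Given $y=GA+z$, $y'=HA+z'$ and $\phi\ge1$, the routine $\mathsf{Estimate}$ returns
$$\widehat B=\mathsf{Coarse}(G,y),\qquad\widehat r=\phi+C_2\|y'-H\widehat B\|.$$
Suppose the noise $(z,z')$ is independent of the sketches. By Lemma 9, Lemma 13(a) with $p=2$, and Lemma 13(b) with $\eta=1/C_2$, it is likely that
$$\|A-\widehat B\|\le\widehat r=O(\Delta+\phi+\|z\|+\|z'\|).\tag{9}$$

### E.4 The Algorithm

Let $\gamma=\sqrt{dD_i}/\varepsilon$, and let $\mathsf{clip}_r$ denote projection onto the Frobenius ball of radius $r$. This map is $1$-Lipschitz and does not increase rank. The constants $C_3,C_4,C_5$ are chosen below.

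Each round has its own independent secret sketches, all maintained in one pass. In Rounds 2 and 3, the noise is Gaussian. Its level $\sigma$ is given by Lemma 11(a) under $\mathsf{Priv}_2$ and by Lemma 11(b) under $\mathsf{Priv}_1$. Under $\mathsf{Priv}_1$, each of these two rounds is run on $A+W$ with a fresh $W$.

> **Round 1.** Run $\mathsf{Estimate}$ with $\phi=1$ and independent Laplace noise of scale $\Theta(d^2/\varepsilon)$ in each coordinate. Call the result $(B_1,r_1)$.
>
> **Round 2.** Set $p=2\lceil C_3d\rceil$. Run $\mathsf{Estimate}$ with $\phi=\sigma\sqrt d+r_1/\lambda$ to get $(\widehat B,\widehat r)$. Put
> $$X=\mathsf{clip}_{r_1}(\widehat B-B_1),\qquad r=\min\{\widehat r,r_1\}.$$
> Draw $o=\mathsf{Smooth}(X,r)$ and a standard Laplace variable $t$. Set $B_2=[B_1+\mathsf{dec}(o)]_k$ and $r_2=C_4\,re^t$.
>
> **Round 3.** Set $\rho=\gamma+\alpha r_2$, $h=C_5(1+r_2/\rho)$ and $p=8d\lceil h\rceil$. With $G$ drawn like $G_2$ in Figure 1, compute
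> $$\widehat B=\mathsf{Step}(G,GA+\sigma g,B_2),\qquad X=\mathsf{clip}_{e^h\rho}(\widehat B-B_2).$$
> Draw $o=\mathsf{Smooth}(X,\rho)$ and output the SVD of $[B_2+\mathsf{dec}(o)]_k$.
>
> **Exception under $\mathsf{Priv}_2$.** If $r_2/\rho>(m+n)/k$, replace Round 3 by outputting the SVD of $[A+E]_k$, where $E$ has density proportional to $e^{-\varepsilon\|E\|}$.

*Figure 2. The algorithm Pure-LRF.*

The exception is the $K$-norm mechanism of [HT10] for the Frobenius ball. It can occur only if $\alpha<k/(m+n)$, and then $A$ is stored in full. The total space is $O(d/\alpha)$.

### E.5 Privacy Proof of Pure-LRF

We show that each round is private for every fixed outcome of the earlier rounds.

**Round 1.** The $O(d)$ sketch rows have entries of magnitude at most $1$. Their $\ell_1$ sensitivity is thus $O(d\sqrt{mn})=O(d^2)$. The Laplace mechanism [DMNS06] makes this round $(\varepsilon,0)$-private.

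**Round 2.** The stacked map $(G,H)$ is $(p,K)$-bounded with $K^2=O(1+C_3)$. We verify (6). No hidden constant in this verification depends on $C_3$, because $\sigma$ enters the bounds only through $\phi$.

Fix $A$ and a value of $(o,\ln r_2)$, and let $f(\omega)$ be its density given $\omega$. It is bounded, since always $r_1/\lambda\le r\le r_1$. By (9), the event $\mathcal E$ that
$$\|A-\widehat B\|+\widehat r=O(\Delta+\phi)$$
has probability at least $1/2$.

Take any outcome $\omega$ and any $\omega'\in\mathcal E$, and mark the quantities computed from $\omega'$ by primes. Let $x=A-\widehat B$. Since $\widehat B$ has rank at most $k$, we have $\Delta\le\|x\|$. Therefore
$$r'+\|X-X'\|\le\min\{3r_1,\ O(\|x\|+\phi)\}.$$
Either $r=r_1$, or $r=\widehat r\ge\max\{\phi,\|Hx+z'\|\}$. In both cases
$$\frac{r'+\|X-X'\|}{r}=O(1+Y),\qquad Y=\min\Big\{\lambda,\frac{\|x\|}{\|Hx+z'\|}\Big\}.$$
The factor $r/r'$ in (7) is at most $\lambda$, and so is the ratio of the two Laplace densities. Hence
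$$f(\omega)\le\lambda^2e^{O(d)}(1+Y)^{2d+1}\inf_{\omega'\in\mathcal E}f(\omega').$$
The infimum is at most $2\,\mathbb Ef$. The pair $(x,z')$ is independent of $H$, so (8) gives $\|f\|_{L_2}\le e^{O(d)}\,\mathbb Ef$. This is (6) once $C_3$ is large. By Lemma 11, the round is $(2\varepsilon,0)$-private.

**Round 3.** Since $\alpha h\le2C_5$, the map $G$ is $(p,K)$-bounded with $K^2=O(C_5)$. Any two possible values of $X$ are within $2e^h\rho$ of each other. For $C_5\ge2$, (7) shows that the corresponding densities differ by a factor of at most
$$(2+3e^h)^{2d+1}\le e^{6dh}\le\tfrac12e^p.$$
So (6) holds, and the round is $(2\varepsilon,0)$-private. The exception is $(\varepsilon,0)$-private by the triangle inequality.

Adaptive composition gives $(5\varepsilon,0)$-differential privacy.

### E.6 Correctness Proof of Pure-LRF

Under $\mathsf{Priv}_1$, both copies of $W$ vanish with probability at least $0.998$. We assume this, together with the likely events invoked below.

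**Round 1.** The noise has norm $O(d^{5/2}/\varepsilon)=O(d^2\gamma)$. By (9), $\|A-B_1\|\le r_1$ and $r_1/\lambda=O(\Delta+\gamma)$.

**Round 2.** Here $\sigma\sqrt d=O(\gamma)$, so (9) gives $\|A-\widehat B\|\le\widehat r=O(\Delta+\gamma)$. In particular, $\Delta\le r$. Since $A-B_1$ lies in the clipping ball,
$$\|B_1+X-A\|\le\min\{\widehat r,2r_1\}\le2r.$$
Lemma 12 gives $\|B_1+\mathsf{dec}(o)-A\|=O(r)$. Every matrix $Z$ satisfies $\|A-[Z]_k\|\le2\|A-Z\|+\Delta$. So, for large $C_4$,
$$\|A-B_2\|\le r_2=O(\Delta+\gamma).$$

**Round 3.** Under either privacy notion, $\sigma^2d=O(C_5h\gamma^2)$. Lemma 10 gives
$$\|A-\widehat B\|^2\le\Delta^2+O(\alpha r_2^2+\sigma^2d+\sigma k\Delta).\tag{10}$$
It follows that $\|\widehat B-B_2\|=O(r_2+\sigma\sqrt d)=O(h\rho)$, with a constant independent of $C_5$. Since $h\ge C_5$, we can fix $C_5$ so large that this is at most $e^h\rho$. Clipping then has no effect.

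With $C_5$ fixed, $h=O(1+r_2/\gamma)$, so $\sigma^2d=O(\gamma^2+\gamma\Delta)$. We also have $\sigma k=O(\gamma)$. Under $\mathsf{Priv}_1$ this holds because $\sigma\sqrt d=O(\gamma)$. Under $\mathsf{Priv}_2$ it holds because $h=O((m+n)/k)=O(d/k^2)$ outside the exception. Thus (10) yields
$$\|A-\widehat B\|\le(1+O(\alpha))\Delta+O(\gamma).$$
Since $\widehat B$ has rank at most $k$, the output differs from $\widehat B$ by at most $2\|\mathsf{dec}(o)-X\|=O(\rho)=O(\gamma+\alpha\Delta)$.

**The exception.** We can write $E=\|E\|\,g/\|g\|$, where $\mathbb E\|E\|=mn/\varepsilon$. So (4) applies with $\xi=0$ and $\tau=\sqrt{mn}/\varepsilon$. Here $\tau k\le\gamma$ and $\tau^2d\le\gamma^2(m+n)/k\le\gamma r_2$. The error is therefore $\Delta+O(\gamma)$.

This proves Theorem 5. ∎

## Appendix F. Factorization With Polylogarithmic Update Time

We prove Theorem 2. Let $p=2\lceil\ell\rceil$ and $\sigma=\Theta(\sqrt p/\varepsilon)$. Draw the following independent sparse sketches. Their sparsity and independence are $\widetilde O(1)$ and at least $2p$.

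- $\Phi\in\mathbb R^{t_1\times n}$, with $k/\alpha\le t_1=\widetilde O(k/\alpha)$, large enough to embed dimension $k$. From here on, replace $\alpha$ by $k/t_1$.
- $\Psi\in\mathbb R^{t_2\times m}$, with $t_1\le t_2=\widetilde O(t_1)$, large enough to embed dimension $t_1$.
- $S_1\in\mathbb R^{v\times m}$ and $S_2\in\mathbb R^{v\times n}$, with $t_2/\alpha\le v=\widetilde O(t_2/\alpha)$, large enough to embed dimension $t_2$.
- $S_3\in\mathbb R^{M\times v^2}$, with $t_2^2/\alpha\le M=\widetilde O(t_2^2/\alpha)$, large enough to embed dimension $t_2^2$.

Write $\mathcal S(X)=S_3\operatorname{vec}(S_1XS_2^{\mathsf T})$.

> **Update rule.** Maintain $A\Phi^{\mathsf T}$, $\Psi A$ and $\mathcal S(A)$.
>
> **Computing the factorization.**
> 1. Add independent $\mathcal N(0,\sigma^2)$ noise to all entries, obtaining $Y$, $Z$ and $y$.
> 2. Compute orthonormal bases $U$ of the column space of $Y$ and $V$ of the row space of $Z$. Set $B_0=U(\Psi U)^\dagger Z$.
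> 3. Set $\widetilde C=U^{\mathsf T}\big(B_0+\mathcal S^{\mathsf T}(y-\mathcal S(B_0))\big)V$. Output the SVD of $B=U[\widetilde C]_kV^{\mathsf T}$.

*Figure 3. The algorithm Sparse-LRF.*

**Privacy.** By Lemma 6(a), each sparse sketch is $(p,O(1))$-bounded. The triangle inequality in $L_p$ extends this property to matrices and to stacked maps. Conditioning extends it to compositions of independent maps. Lemma 7 now gives privacy.

**Space and time.** An update changes $\widetilde O(1)$ stored numbers. Step 2 takes $\widetilde O((m+n)t_2^2+t_2^3)$ time. In Step 3, store $S_1U$ and $S_2V$, and generate the intermediate $v\times v$ matrices one row at a time. This takes $\widetilde O((m+n)t_2^2+v^2t_2)$ time. The total space is $\widetilde O((m+n)t_2+vt_2+M)$. These are the stated bounds.

**Correctness.** We first analyze a noisy regression. Let $W$ have $a$ orthonormal columns, and let an independent sparse sketch $S$ with $r$ rows be large enough to embed it. Put $A^\perp=A-WW^{\mathsf T}A$. It is likely that
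$$\|A-W(SW)^\dagger(SA+\sigma g)\|^2\le(1+O(a/r))\|A^\perp\|^2+O(\sigma^2an).\tag{11}$$
Indeed, the left side equals $\|A^\perp\|^2+\|(SW)^\dagger(SA^\perp+\sigma g)\|^2$. We have $\|(SW)^\dagger SA^\perp\|\le4\|W^{\mathsf T}(S^{\mathsf T}S-I)A^\perp\|$, which (2) controls. Also $\mathbb E_g\|(SW)^\dagger g\|^2\le4an$.

Put $\beta^2=\alpha\Delta^2+\sigma^2d$. We apply (11) three times.

1. Apply it to $A^{\mathsf T}$, $\Phi$ and the top $k$ right singular vectors of $A$. This gives a matrix $B'$ of rank at most $k$, with columns in the span of $U$ and $\|A-B'\|^2\le\Delta^2+O(\beta^2)$.
2. Apply it to $A$, $\Psi$ and a basis of the column space of $B'$. This gives $B^*=UX^*V^{\mathsf T}$ of rank at most $k$, with $\|A-B^*\|^2\le\Delta^2+O(\beta^2)$.
3. Apply it to $A$, $\Psi$ and $U$. With $R=A-B_0$, this gives $\alpha\|R\|^2=O(\beta^2)$.

Let $C=U^{\mathsf T}AV$. Then $\widetilde C=C+E_1+E_2+E_3$, where, reading vectors in $\mathbb R^{v^2}$ as matrices,
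$$\begin{aligned}
E_1&=U^{\mathsf T}(S_1^{\mathsf T}S_1-I)RV+U^{\mathsf T}S_1^{\mathsf T}S_1R(S_2^{\mathsf T}S_2-I)V,\\
E_2&=(S_1U)^{\mathsf T}\big((S_3^{\mathsf T}S_3-I)\operatorname{vec}(S_1RS_2^{\mathsf T})\big)(S_2V),\\
E_3&=\sigma(S_1U)^{\mathsf T}(S_3^{\mathsf T}g)(S_2V).
\end{aligned}$$
Condition on $U,V,R$, which are independent of $S_1,S_2,S_3,g$. For fixed projections $P,Q$ of rank at most $a\le t_2$, inequality (2) and Markov's inequality make it likely that
$$\|P(E_1+E_2)Q\|^2=O\big((a/v+a^2/M)\|R\|^2\big)=O(\beta^2a/t_2).\tag{12}$$

It is also likely that $S_1$ embeds $U$, that $S_2$ embeds $V$, and that $S_3$ embeds the space of all matrices $(S_1U)X(S_2V)^{\mathsf T}$. Then each $u^{\mathsf T}E_3w$, for unit $u,w$, is Gaussian with standard deviation $O(\sigma)$. By (F2) and (1), it is likely that $\|E_3\|_{(k)}=O(\sigma\sqrt d)$.

Now apply Lemma 8 to $C$, noting that $\|C-[C]_k\|\le\Delta$. Use (12) once with identity projections and once with the projections from Lemma 8. Since $\Delta\sqrt{k/t_2}\le\beta$, we obtain
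$$\|C-[\widetilde C]_k\|^2-\|C-[C]_k\|^2=O(\beta^2+\sigma\sqrt d\,\Delta).$$
For every $X$, we have $\|A-UXV^{\mathsf T}\|^2=\|A-UCV^{\mathsf T}\|^2+\|C-X\|^2$. Comparing $[\widetilde C]_k$ with $X^*$ gives
$$\|A-B\|^2\le\Delta^2+O(\beta^2+\sigma\sqrt d\,\Delta)\le\big((1+O(\alpha))\Delta+O(\sigma\sqrt d)\big)^2.$$
Rescaling $\alpha$ proves Theorem 2. ∎

## Appendix G. Lower Bound on the Additive Error

Increasing $\delta$ only weakens privacy. Replacing $\delta$ by $\max\{\delta,\varepsilon e^{-d}/100\}$ leaves $\gamma_i$ unchanged, so we may assume $\delta>0$.

**Lemma 14.** *Let $N\ge2$ and $\gamma>0$. Let $\zeta\in\mathbb R^N$ be random, with $\Pr[\|\zeta\|\le\gamma]\ge1/2$. Suppose that, for all unit vectors $u$ and all measurable sets $\mathcal E$,*
$$\Pr[\zeta\in\mathcal E]\le e^\varepsilon\Pr[\zeta+u\in\mathcal E]+2\delta.\tag{13}$$
*Then $\gamma=\Omega\big(\varepsilon^{-1}\sqrt{N\min\{N,\ell\}}\big)$.*

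*Proof.* Applying an independent uniform rotation preserves both hypotheses, so assume that $\zeta$ is spherically symmetric. Write $\zeta=(\zeta_1,\zeta')$ and
$$q(t)=\Pr[\zeta_1\ge t,\ \|\zeta'\|\le\gamma].$$
Then $q(0)\ge1/4$, and (13) gives $q(t)\le e^\varepsilon q(t+1)+2\delta$. Iterating, $q(0)\le e^{\varepsilon t}(q(t)+2\delta/\varepsilon)$ for all integers $t\ge0$.

Let $a=\min\{N,\ln(\varepsilon/(16\delta))\}$. Then $a\ge1$ and $a=\Theta(\min\{N,\ell\})$. For $t=\lfloor a/\varepsilon\rfloor\ge a/(2\varepsilon)$, we get $q(t)\ge e^{-a}/8$.

On the other hand, a nonzero $\zeta$ has the same distribution of direction as a standard Gaussian vector $(g_1,g')$. Hence
$$q(t)\le\Pr\big[g_1\ge(t/\gamma)\|g'\|\big]\le\mathbb E\,e^{-t^2\|g'\|^2/(2\gamma^2)}=(1+t^2/\gamma^2)^{-(N-1)/2}.$$
The two bounds give $\ln(1+t^2/\gamma^2)\le14a/N\le14$. So $t^2/\gamma^2=O(a/N)$, that is, $\gamma=\Omega(\sqrt{Na}/\varepsilon)$. ∎

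*Proof of Theorem 3.* Assume $m\le n$, transposing if necessary, and assume $\gamma>0$. For $X\in\mathbb R^{k\times n}$, run the algorithm on $X$ padded with zero rows, and let $\mathfrak M(X)$ be the first $k$ rows of its output. These inputs have $\Delta=0$.

Draw $X$ with independent $\mathcal N(0,s^2)$ entries, where $s=e/\delta$. Put $\zeta=\mathfrak M(X)-X$, so that $\Pr[\|\zeta\|\le\gamma]\ge9/10$.

Let $u$ be a permitted difference of neighbors. Privacy gives
$$\Pr[\zeta\in\mathcal E]\le e^\varepsilon\Pr\big[\mathfrak M(X+u)-(X+u)+u\in\mathcal E\big]+\delta.$$
The laws of $X+u$ and $X$ are within $1/s$ in total variation. So (13) holds for this $u$.

Under $\mathsf{Priv}_2$, every unit $u$ is permitted. Lemma 14 with $N=kn\ge d/2$ gives $\gamma=\Omega(\gamma_2)$.

Under $\mathsf{Priv}_1$, every unit change to a single row is permitted, so each row of $\zeta$ satisfies (13). When $\|\zeta\|\le\gamma$, at least $3k/4$ rows have norm at most $2\gamma/\sqrt k$. Some fixed row therefore satisfies this bound with probability at least $\frac9{10}\cdot\frac34>\frac12$. Lemma 14 with $N=n$ gives $\gamma=\Omega\big(\varepsilon^{-1}\sqrt{kn\min\{n,\ell\}}\big)=\Omega(\gamma_1)$. ∎
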